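# Multiplicity-free induced representations of algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the triples $(G,H,\tau)$, where $G$ is a simple complex algebraic group, $H$ is a connected reductive subgroup and $\tau$ is an irreducible $H$-module, such that $\mathrm{Ind}_H^G\tau$ is multiplicity-free. We do the same for indecomposable pairs with $G$ semisimple. This extends the classification of reductive spherical subgroups from functions to vector bundles. It also determines the irreducible homogeneous vector bundles, over irreducible Riemannian symmetric spaces of noncompact type, whose invariant differential operators commute.

## 1. Introduction

We work over $\mathbb C$. A module for a reductive group is *multiplicity-free* (MF) if no irreducible module occurs in it twice. This paper concerns triples $(G,H,\tau)$ such that

1. $G$ is semisimple and $H$ is a proper connected reductive subgroup;
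2. $\tau$ is an irreducible $H$-module;
3. $\mathrm{Ind}_H^G\tau$ is MF.

By Frobenius reciprocity, (3) says that $\tau$ occurs at most once in each irreducible $G$-module. The problem is thus a counterpart to the one studied by Liebeck, Seitz and Testerman [LST1, LST2], in which the $G$-module is fixed and the $H$-module varies. Such triples are also called *commutative*, and they are the setting for spherical analysis on vector bundles [Ca, RS].

For trivial $\tau$, condition (3) means that $H$ is *spherical* in $G$. These pairs were classified by Krämer [K2] for $G$ simple, and by Brion [Br] and Mikityuk [Mi] in general. Krämer [K1] also found the pairs for which every $\tau$ satisfies (3). For symmetric spaces, Deitmar [De] reduced the commutativity of the invariant differential operators to a restriction problem.

The most extensive classifications so far concern whole faces of the dominant chamber of $H$. The faces on which (3) holds for every weight were found in [HvP] for rank one, in [HNOO] for symmetric pairs, and in [vP] for the other spherical pairs; see also [PvP]. These results do not decide whether an individual weight satisfies (3), and we know of no earlier general solution to that problem. We give one here.

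Call $(G,H)$ *indecomposable* if $(\mathfrak g,[\mathfrak h,\mathfrak h])$ is not a direct sum of two smaller pairs. This always holds when $G$ is simple. Let $Y$ be the simply connected cover of the derived group of $H$, with fundamental weights $\lambda_i$ in Bourbaki's numbering. The *labels* of a weight are its coefficients in the $\lambda_i$.

**Theorem 1.** *Let $(G,H)$ be indecomposable, and let $\tau$ be an irreducible $H$-module which affords the $Y$-module $V_Y(\lambda)$. Then $\mathrm{Ind}_H^G\tau$ is MF if and only if $H$ is spherical in $G$, and either $\lambda=0$ or $(G,H,\lambda)$ is in Table 1 or Table 2.*

Pairs are listed up to isogeny and automorphisms of $G$. The letters $a,b$ denote arbitrary non-negative integers, and $(\lambda;\mu)$ is a weight for a product of two groups. The word "spin" means a spin or half-spin module. We write $\Lambda^k$ for an exterior power of the natural module, and $\Lambda^n_\pm$ for the two summands of $\Lambda^n\mathbb C^{2n}$. For $p\ge q\ge2$ we use three sets of weights.

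- $\mathcal A(p,q)$, for $SL_p$: all $a\lambda_1$, $a\lambda_{p-1}$ and $\lambda_i$; and all $a\lambda_i$ if $q=2$.
- $\mathcal B(p,q)$, for $Spin_p$: spin; $\Lambda^k$ with $2k<p$, provided $q$ is odd or $2k<q$; $\Lambda^n_\pm$ if $p=2n$; and all $a\lambda_{n-1}$, $a\lambda_n$ if $p=2n$ and $q=2$.
- $\mathcal C(p,q)$, for $Sp_{2p}$: all $a\lambda_1$; all $a\lambda_p$ if $q=2$ or $p=3$; and all dominant weights if $p=2$.

**Table 1. $G$ simple and classical** (throughout, $p\ge q\ge2$ when $q$ appears)

| | $G$ | $H$ | $\lambda$ |
|---|---|---|---|
| 1 | $SL_{p+1}$ | $GL_p$ | all |
| 2 | $SL_{p+1}$ | $SL_p$ | some label is zero |
| 3 | $SL_{p+q}$ | $S(GL_p\times GL_q)$ | $(\mathcal A(p,q);0)$, $(0;\mathcal A(q,q))$ |
| 4 | $SL_{p+q}$ | $SL_p\times SL_q$, $p>q$ | as in row 3, omitting $(a\lambda_q;0)$, $a\ge1$, if $p=2q$, and omitting $(a\lambda_1;0)$, $(a\lambda_{p-1};0)$, $a\ge q$, if $p=q+1$ |
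| 5 | $SL_n$ | $SO_n$, $n\ge3$ | $\mathcal B(n,n)$ |
| 6 | $SL_{2n}$ | $Sp_{2n}$, $n\ge2$ | $\mathcal C(n,n)$ |
| 7 | $SO_{p+1}$ | $SO_p$ | all |
| 8 | $SO_{p+q}$ | $SO_p\times SO_q$, $p\ge3$ | $(\mathcal B(p,q);0)$; if $q\ge3$, also $(0;\mathcal B(q,q))$ and (spin; spin) |
| 9 | $SO_{2n}$ | $GL_n$, $n\ge4$; or $SL_n$, $n\ge5$ odd | $a\lambda_1$, $a\lambda_{n-1}$ |
| 10 | $SO_7$ | $G_2$ | $a\lambda_1$, $a\lambda_2$ |
| 11 | $SO_9$ | $Spin_7$ | $a\lambda_1$ |
| 12 | $Sp_{2n}$ | $GL_n$ | $\lambda_i$ |
| 13 | $Sp_{2p+2}$ | $Sp_{2p}\times Sp_2$ | at most two nonzero labels in all |
| 14 | $Sp_{2p+2q}$ | $Sp_{2p}\times Sp_{2q}$ | $(\mathcal C(p,q);0)$, $(0;\mathcal C(q,q))$ |

**Table 2. $G$ exceptional or not simple** (a weight $m\lambda_1$ of $A_1$ is written $m$)

| $G$ | $H$ | $\lambda$ |
|---|---|---|
| $G_2$ | $A_2$ | $a\lambda_1$, $a\lambda_2$ |
| $G_2$ | $A_1A_1$ | $(m;m')$, $m+m'\le2$ |
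| $F_4$ | $B_4$ | $a\lambda_1+b\lambda_2$, $a\lambda_3$, $a\lambda_4$ |
| $F_4$ | $A_1C_3$ | $(m;0)$, $m\le2$; $(m;\lambda_1)$, $m\le1$ |
| $E_6$ | $F_4$ or $D_5T_1$ | $a\lambda_1$ |
| $E_6$ | $A_1A_5$ | $(m;0)$, $m\le2$; $(m;\lambda_1)$, $m\le1$; $(0;\lambda_2)$; $(0;2\lambda_1)$; and duals |
| $E_6$ | $C_4$ | $\lambda_1,\lambda_2,2\lambda_1$ |
| $E_7$ | $A_1D_6$ | $(m;0)$, $m\le2$; $(m;\lambda_1)$, $m\le1$; $(0;\lambda_5)$ |
| $E_7$ | $A_7$ | $\lambda_1,\lambda_2,2\lambda_1,\lambda_1+\lambda_7$ and duals |
| $E_8$ | $A_1E_7$ | $(m;0)$, $m\le2$ |
| $E_8$ | $D_8$ | $\lambda_1,\lambda_2,2\lambda_1$ |
| $H\times H$ | $H$ simple | minuscule; $a\lambda_1,a\lambda_n$ for $A_n$; $\lambda_1$ for $B_n$, $G_2$; $\lambda_3$ for $C_3$ |
| $Sp_{2m}\times Sp_{2n}$ | $Sp_{2m-2}\times Sp_2\times Sp_{2n-2}$ | at most one nonzero label in all |

For $A_1D_6$, the nodes are numbered so that $\lambda_6$ is the half-spin module occurring in $\mathfrak g/\mathfrak h$.

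Some entries, such as the spin modules in row 5, are not modules for $H$ itself. They are included for the following application.

**Corollary 2.** *Let $G_0/K$ be an irreducible Riemannian symmetric space of noncompact type, with $G_0$ connected semisimple with finite centre. Let $\tau$ be an irreducible $K$-module, with highest weight $\lambda$ on $[\mathfrak k,\mathfrak k]$. The algebra of invariant differential operators on $G_0\times_K\tau$ is commutative if and only if $\lambda=0$ or $\lambda$ is listed in the tables for the complexification of $(\mathfrak g_0,\mathfrak k)$.*

The entries with unbounded labels are the faces found in the papers cited above. The row $H\times H$ is Howe's list of modules with one-dimensional weight spaces [Ho, 4.6.3]. Some isolated entries are familiar as small $K$-types [ABPTV, OS]. What is new is the full list of isolated weights, together with the proof that no others exist. For example, the seven symmetric spaces of types $A_1C_3$, $A_1A_5$, $A_1D_6$, $A_1E_7$, $C_4$, $A_7$ and $D_8$ each carry finitely many examples of rank greater than one, while $E_7/E_6T_1$ carries none.

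Some of our arguments use the analysis of *levels* with respect to a parabolic subgroup, as developed in [LST1, LST2]. A known criterion, which we prove using the top level of a $G$-module, reduces (3) to the multiplicity-freeness of a single restriction $V_Y(\lambda)\downarrow X$. Levels for compatible parabolic subgroups of $X$ and $Y$ then control that restriction for a few families of weights. In the other cases, where $X$ may be disconnected or even finite, we mainly use branching rules and commutators of $X$-invariant operators.

Sections 2–4 contain preliminaries. Sections 5–10 treat the individual pairs, and Section 11 completes the proof. No computer calculation is used.

## 2. General setup

Let $H$ be spherical in $G$, and let $M$ be the stabilizer in $H$ of a generic point of $\mathfrak g/\mathfrak h$. We use the following form of the local structure theorem ([BLV], [Kn]; see [Ti, §§4, 8, 9]).

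**Theorem 2.1.** *The group $M$ is reductive. There is a parabolic subgroup $P=QL$ of $G$, with unipotent radical $Q$ and Levi factor $L$, such that $PH$ is open in $G$, $P\cap H=M$ and $L'\le M\le L$.*

We compute $M$ in compact form, as the stabilizer of a generic real tangent vector. For a symmetric pair it is the centralizer in $H$ of a Cartan subspace.

Let $X$ consist of the elements of $Y$ which act on $\mathfrak y=[\mathfrak h,\mathfrak h]$ in the same way as some element of $M$. Put $V=V_Y(\lambda)$, and say that $\lambda$ *is MF* if $V\downarrow X$ is MF. If $\tau$ affords $V$, then $\mathrm{End}_M(\tau)=\mathrm{End}_X(V)$. Hence $\tau\downarrow M$ is MF exactly when $\lambda$ is.

Central elements act by scalars, so we describe $X$ only modulo $Z(Y)$, often by its image in a matrix group. In particular, "$X$ is connected" means $X=X^0Z(Y)$.

Most of the paper is devoted to the next statement.

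**Theorem 2.2.** *For an indecomposable spherical pair, a nonzero dominant weight $\lambda$ is MF if and only if it is listed in Table 1 or Table 2.*

By [K2], the spherical pairs with $G$ simple are the symmetric pairs, together with the following:

$$\begin{gathered}(SL_{p+q},SL_p\times SL_q)\ (p\ne q),\quad (SL_{2n+1},Sp_{2n}),\quad (SL_{2n+1},Sp_{2n}T_1),\\ (SO_{2n},SL_n)\ (n\text{ odd}),\quad (SO_{2n+1},GL_n),\quad (Sp_{2n},Sp_{2n-2}T_1),\\ (SO_7,G_2),\ (SO_8,G_2),\ (SO_9,Spin_7),\ (SO_{10},Spin_7T_1),\ (G_2,A_2),\ (E_6,D_5).\end{gathered}$$

The indecomposable pairs with $G$ not simple are recalled in Section 11.

For classical groups we also write a weight in standard coordinates, as $(l_1,l_2,\dots)$. We write $S^a$ for the irreducible $SL_2$-module of highest weight $a$.

## 3. Levels

Let $\varphi$ be a cocharacter of a connected reductive group, defining a parabolic subgroup $QL$ with opposite nilradical $\mathfrak n^-$. The *levels* of an irreducible module $V$ are the eigenspaces of $\varphi$, in decreasing order of eigenvalue. The top level $V^1$ is the fixed space of $Q$. It is an irreducible $L$-module, and $V=U(\mathfrak n^-)V^1$.

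The following criterion is known in various forms [De, Sa, vP]. We include a proof by levels.

**Proposition 3.1.** *$\mathrm{Ind}_H^G\tau$ is MF if and only if $H$ is spherical and $\tau\downarrow M$ is MF.*

*Proof.* Realize $\mathrm{Ind}_H^G\tau$ as the space of regular maps $f:G\to\tau$ with $f(gh)=h^{-1}f(g)$. It is a nonzero torsion-free $\mathbb C[G/H]$-module. If $H$ is not spherical, then $\mathbb C[G/H]$ contains two independent eigenvectors of the same weight for a Borel subgroup $B$. Multiplying them by a $B$-eigenvector of $\mathrm{Ind}_H^G\tau$ shows that this module is not MF.

Now let $H$ be spherical, and take $P$ as in Theorem 2.1, with $B\le P$. Let $E$ be an irreducible $G$-module. Its top level $E^1$ is irreducible for $M$, since $L'\le M$. Also $\mathfrak g=\mathfrak h+\mathfrak p$, so $E=U(\mathfrak h)E^1$. Therefore
$$\dim\mathrm{Hom}_H(E,\tau)\le\dim\mathrm{Hom}_M(E^1,\tau).$$
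This proves sufficiency.

Conversely, let $\psi_1,\psi_2:\sigma\to\tau$ be independent $M$-maps, with $\sigma$ irreducible. As $L'\le M$, we can extend $\sigma$ to $P$, with $Q$ acting trivially. Choose a $B$-eigenvector $v\in\sigma$ and define $f_i(ph)=h^{-1}\psi_i(p^{-1}v)$ on $PH$. These are independent $B$-eigenvectors of the same weight.

Since $G/H$ is affine, the ideal of the complement of $PH/H$ is nonzero. It is $B$-stable, so it contains a $B$-eigenvector $d$. For large $N$ the maps $d^Nf_i$ are regular on $G$. Hence $\mathrm{Ind}_H^G\tau$ is not MF. ∎

Next let $X$ be connected and let $\varphi$ be a cocharacter of $X$. It defines compatible parabolic subgroups of $X$ and $Y$, with Levi factors $L_X\le L_Y$ and opposite nilradicals $\mathfrak n_X^-\subseteq\mathfrak n_Y^-$. Put $N=\mathfrak n_Y^-/\mathfrak n_X^-$. The next lemma is a version of [LST2, Proposition 3.5].

**Lemma 3.2.**

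(i) *If $V\downarrow X$ is MF, then so is $V^1\downarrow L_X$.*

(ii) *If $S(N)\otimes V^1$ is MF for $L_X$, then $V\downarrow X$ is MF.*

*Proof.* The $L_X$-module $\bar V=V/\mathfrak n_X^-V$ is the sum of the top levels of the $X$-composition factors of $V$. Each of these top levels determines its composition factor. So $V\downarrow X$ is MF if and only if $\bar V$ is.

Now $\bar V$ contains $V^1$, which gives (i). It is also a quotient of $\big(U(\mathfrak n_Y^-)/\mathfrak n_X^-U(\mathfrak n_Y^-)\big)\otimes V^1$. By the Poincaré–Birkhoff–Witt theorem this is isomorphic to $S(N)\otimes V^1$, which gives (ii). ∎

## 4. Preliminary lemmas

**Lemma 4.1.** *Suppose that $V\downarrow X$ is MF.*

(i) *Any two elements of $U(\mathfrak y)^X$ commute on $V$.*

(ii) *Let $\mathfrak y_1\subseteq\mathfrak y$ be a semisimple subalgebra on which $X$ acts as a group $X_1$ of inner automorphisms. Then every $\mathfrak y_1$-composition factor of $V$ is MF for the preimage of $X_1$.*

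(iii) *If $X$ centralizes a subalgebra $\mathfrak{sl}_2$ in each simple factor of $\mathfrak y$, then $\lambda=0$.*

*Proof.* Part (i) holds because $\mathrm{End}_X(V)$ is commutative. If $V_1$ is a composition factor as in (ii), then $U(\mathfrak y_1)$ maps onto $\mathrm{End}(V_1)$. Since $X$ is reductive, $U(\mathfrak y_1)^X$ maps onto $\mathrm{End}(V_1)^{X_1}$, which is therefore commutative. In (iii), part (i) shows that each such $\mathfrak{sl}_2$ acts trivially. ∎

**Lemma 4.2.** *If $X$ is connected and $\lambda$ is not MF, then $\lambda+\mu$ is not MF for any dominant weight $\mu$.*

*Proof.* The algebra $\bigoplus_\nu V_Y(\nu)$ is an integral domain. Multiply two independent $X$-maximal vectors of equal weight in $V_Y(\lambda)$ by an $X$-maximal vector in $V_Y(\mu)$. ∎

**Lemma 4.3.** *The restriction of $\bigotimes_iS^{a_i}$ to the diagonal quaternion group $Q_8$ is MF if and only if $\sum a_i\le2$.*

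*Proof.* If $\sum a_i$ is odd, the restriction is a multiple of the 2-dimensional irreducible module. If it is even, the restriction is a sum of linear characters, of which there are four. The dimension is at least $1+\sum a_i$, which gives necessity. The modules $S^1$, $S^2$ and $S^1\otimes S^1$ are MF. ∎

We use the interlacing rules for $GL_p\downarrow GL_{p-1}$ and $Spin_p\downarrow Spin_{p-1}$, both of which are MF [GW, Ch. 8]. We also use the following form of Lepowsky's rule [WY].

**Lemma 4.4.** *The restriction of the $Sp_{2p}$-module $(l_1,\dots,l_p)$ to $Sp_{2p-2}\times Sp_2$ is*
$$\bigoplus_{(k_1,\dots,k_{p-1})}V(k_1,\dots,k_{p-1})\otimes(S^{r_1}\otimes\cdots\otimes S^{r_p}),\qquad r_i=\min(l_i,k_{i-1})-\max(l_{i+1},k_i).$$
*Here $k_0=\infty$ and $k_p=l_{p+1}=0$, and the sum is over the dominant weights for which all $r_i\ge0$.*

Note that $r_i$ is at most the $i$th label $l_i-l_{i+1}$. Equality holds for all $i$ when $k_j=l_{j+1}$ for all $j$.

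## 5. The case $H=S(GL_p\times GL_q)$ or $SL_p\times SL_q$

**Proposition 5.1.** *Theorem 2.2 holds for rows 1–4 of Table 1 and for $(G_2,A_2)$.*

Put $d=p-q$, allowing $q=1$. Diagonalizing a generic $p\times q$ matrix gives
$$X=\{(\mathrm{diag}(t,A),\,t):\ t\in GL_q\text{ diagonal},\ A\in GL_d\}.$$
For $H=SL_p\times SL_q$ there are the further conditions $\det t=\det A=1$.

Row 1 is the interlacing rule. In row 2, two interlacing weights give the same $SL_{p-1}$-module exactly when they differ by a multiple of $(1,\dots,1)$. Two distinct such weights exist if and only if all labels of $\lambda$ are nonzero. For $(G_2,A_2)$ the tangent space is $\mathbb C^3$, so $X=SL_2<SL_3$ and the same argument applies.

**Lemma 5.2.** *For $q\ge2$, an irreducible $SL_p$-module is MF for $\{\mathrm{diag}(t,A)\}$ if and only if its highest weight lies in $\mathcal A(p,q)$.*

This also follows from Stembridge's work on Levi subgroups [St].

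*Proof.* Symmetric powers, their duals and exterior powers are visibly MF.

Let $q=2$. The composition factors correspond to pairs $(\nu,\kappa)$, where $\nu$ interlaces $\lambda$ and $\kappa$ interlaces $\nu$. The isomorphism type is determined by $\kappa$ and $\sum\nu_j$. If $\lambda=a\lambda_i$, then only one coordinate of $\nu$ can vary, so $\lambda$ is MF. The weight $\kappa=(l_2,\dots,l_{p-1})$ interlaces every $\nu$. If two labels are nonzero, then two different $\nu$ have the same sum, so $\lambda$ is not MF.

For $q\ge3$ the subgroup is smaller, so it remains to exclude $a\lambda_i$ with $a\ge2$ and $2\le i\le p-2$. This module has the $GL_3$-composition factor $(a,1,0)$. That factor has two nonzero labels, so it has a repeated weight by the case $p=3$, $q=2$. This contradicts Lemma 4.1(ii). ∎

*Proof of Proposition 5.1.* Let $q\ge2$. The group $X$ acts on $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, formed from the first two coordinates of each factor, as the diagonal torus. A module $S^a\otimes S^b$ with $a,b\ge1$ has a repeated weight for this torus. By Lemma 4.1(ii), an MF weight is therefore trivial on one factor of $Y$. Lemma 5.2 now gives row 3.

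In row 4 the group $X$ is smaller, but it has the same image in the second factor. So we need only consider $(\lambda;0)$ with $\lambda\in\mathcal A(p,q)$. Write a composition factor from row 3 as $(w,\kappa)$, where $w$ is a weight in $t$ and $\kappa$ is a highest weight for $GL_d$. Two distinct factors become isomorphic exactly when they differ by $(-k'1^q,\,k1^d)$ with $kd=k'q\ne0$.

- For $a\lambda_1$ we have $\kappa=(j,0,\dots,0)$. A coincidence requires $d=1$, and it then occurs exactly when $a\ge q$. The weight $a\lambda_{p-1}$ is dual to this.
- For $\lambda_i$ all coordinates are 0 or 1. A coincidence occurs exactly when $d=q=i$.
- For $q=2$ and $a\lambda_i$ with $2\le i\le p-2$, we have $\kappa=(a^{i-2},x,y,0^{d-i})$. A coincidence requires $i=d=2$. It then occurs for $a=1$, and hence for all $a\ge1$ by Lemma 4.2. ∎

## 6. The case $H=SO_p\times SO_q$ or $SO_n$

**Proposition 6.1.** *Theorem 2.2 holds for rows 5, 7 and 8 of Table 1.*

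Row 7 is the interlacing rule. In row 8, with $d=p-q$, we have
$$X=\{(\mathrm{diag}(\epsilon,A),\,\epsilon):\ \epsilon\in SO_q\text{ diagonal},\ A\in SO_d\}.$$
The diagonal entries of $\epsilon$ are $\pm1$. In row 5, $X$ is the group of diagonal matrices in $SO_n$. Thus row 5 is the case $(\lambda;0)$ of row 8 with $p=q=n$. The case $(0;\mu)$ of row 8 reduces to row 5.

**Lemma 6.2.** *The weights (spin; spin), (spin; 0) and (0; spin) are MF.*

*Proof.* It suffices to show that the $X$-invariants commute in the tensor product of the two even Clifford algebras. Write $e_I$ for the monomials in an orthonormal basis, and put $v=e_{q+1}\cdots e_p$. The invariants are spanned by the elements $e_Sv^\eta\otimes e_T$ satisfying the following conditions:

- $T\subseteq\{1,\dots,q\}$ has even size, and $\eta\in\{0,1\}$;
- $S$ is $T$ (put $c=0$) or its complement in $\{1,\dots,q\}$ (put $c=1$);
- $cq\equiv\eta d\pmod 2$.

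Even monomials $e_I,e_J$ commute up to the sign $(-1)^{|I\cap J|}$. For two invariants the exponent of this sign is
$$|S\cap S'|+\eta\eta'd+|T\cap T'|\equiv cc'q+\eta\eta'd\pmod2.$$
This is even, because $cc'q\equiv(cq)(c'q)\equiv(\eta d)(\eta'd)\equiv\eta\eta'd$. ∎

**Lemma 6.3.** *For $2k<p$, the module $(\Lambda^k;0)$ is MF if and only if $q$ is odd or $2k<q$. For $p=2n$, the modules $(\Lambda^n_\pm;0)$ are MF.*

*Proof.* The module $\Lambda^k$ is the sum of the MF modules $[S,j]=e_S\otimes\Lambda^j\mathbb C^d$, where $S\subseteq\{1,\dots,q\}$ and $|S|+j=k$. Two of these share a composition factor exactly when $S'\in\{S,S^c\}$ and $j'\in\{j,d-j\}$. If the two are distinct, then $S'=S^c$, and either $|S|=q/2$ or $2k=p$.

For $2k<p$, a summand with $|S|=q/2$ exists exactly when $q$ is even and $2k\ge q$. This proves the first assertion.

For $2k=p$, the only partner of $[S,j]$ is $[S^c,d-j]$. The Hodge operator interchanges the two, so each of its eigenspaces is MF. ∎

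*Proof of Proposition 6.1.* First let $q=2$, so that $Y=Spin_p$ has rank $n=\lfloor p/2\rfloor$. The weight $(l_2,\dots,l_n)$ interlaces every $\nu$ that interlaces $\lambda$. Its multiplicity in $V\downarrow Spin_{p-2}$ is therefore the number of such $\nu$.

If $p$ is even, then $X=SO_{p-2}$ modulo the centre. So $\lambda$ is MF if and only if $\nu$ is unique, that is, $l_1=|l_n|$.

If $p$ is odd, then $X$ is generated by $Spin_{p-2}$ and a commuting element with central square. Hence an MF weight satisfies
$$(2l_n+1)\prod_{i<n}(l_i-l_{i+1}+1)\le2.$$
Thus $V$ is trivial, spin or an exterior power, and Lemmas 6.2 and 6.3 apply.

Now let $q\ge3$, and suppose that $V=V_1\otimes V_2$ is MF. Let $Z_{ij}$ and $Z'_{ij}$ be the infinitesimal rotations in the $(i,j)$-planes of the two factors, normalized to have real eigenvalues. The elements $Z_{12}^2$ and $Z_{13}^2$ are $X$-invariant, so they commute on $V_1$.

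In an $\mathfrak{so}_3$-module of spin $s\ge1$, the operator $Z_{13}^2$ has a nonzero matrix entry from the $Z_{12}$-weight $s-2$ to the weight $s$. Hence $s^2=(s-2)^2$, so $s=1$. It follows that $l_1\le1$, so $V_1$ is spin, $\Lambda^k$ or $\Lambda^n_\pm$. The same holds for $V_2$.

Finally, suppose that both factors are nontrivial and that one of them, say $V_1$, is not spin. Then $V_1$ contains spin 1, on which $[Z_{12},Z_{13}^2]\ne0$. Also $Z'_{12}\ne0$ on $V_2$. So the invariants $Z_{12}\otimes Z'_{12}$ and $Z_{13}^2\otimes1$ do not commute, contrary to Lemma 4.1(i). Lemmas 6.2 and 6.3 now complete the proof. ∎

## 7. The case $H=Sp_{2p}\times Sp_{2q}$ or $Sp_{2n}$

**Proposition 7.1.** *Theorem 2.2 holds for rows 6, 13 and 14 of Table 1.*

In rows 13 and 14 we have $X=Sp_{2d}\times SL_2^q$, where $d=p-q$ and $SL_2^q$ is embedded diagonally in the two factors. In row 6 we have $X=SL_2^n$.

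A tensor product of nontrivial irreducible $SL_2$-modules is MF if and only if it has at most two factors. Row 13 therefore follows from Lemma 4.4 and the remark after it.

**Lemma 7.2.** *For $q\ge2$, an irreducible $Sp_{2p}$-module is MF for $Sp_{2d}\times SL_2^q$ if and only if its highest weight lies in $\mathcal C(p,q)$.*

*Proof.* For $p=2$ this is the restriction $Spin_5\downarrow Spin_4$. So let $p\ge3$. Symmetric powers are visibly MF.

For $q=2$ and $a\lambda_p$, take $\varphi=(1,\dots,1)$. Then $\dim V^1=1$ and $L_X=GL_{p-2}\times GL_1^2$. Also
$$N=U\otimes(\chi_1\oplus\chi_2)\ \oplus\ \chi_1\chi_2,$$
where $\dim U=p-2$ and $\chi_1,\chi_2$ are independent characters of $GL_1^2$. By Cauchy's formula, $S(N)$ is the sum of the modules $S^\mu U\otimes S^\mu(\chi_1\oplus\chi_2)\otimes(\chi_1\chi_2)^k$. This is MF, so Lemma 3.2(ii) applies. For $p=3$, the subgroups for $q=2$ and $q=3$ coincide.

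For the converse, first take $q=2$. By Lemma 4.2 it suffices to exclude $\lambda_i$ for $1<i<p$, and $\lambda_1+\lambda_p$. We apply Lemma 4.4 twice, with the convention $\lambda_0=0$.

- The $Sp_2$-invariants of $\lambda_i$ contain the $Sp_{2p-2}$-modules $\lambda_i$ and $\lambda_{i-2}$. Each of these contains $\lambda_{i-2}\otimes S^0$.
- The $Sp_2$-invariants of $(2,1^{p-1})$ contain $(1^{p-1})$ and $(2,1^{p-3},0)$. Each of these contains $(1^{p-2})\otimes S^1$.

For $q\ge3$ and $p\ge4$ we must also exclude $\lambda_p$. It contains the $Sp_{2p-2}$-module $\lambda_{p-2}$, which is not MF for $Sp_{2p-6}\times SL_2^2$ by the above. ∎

*Proof of Proposition 7.1.* It remains to show in row 14 that an MF weight is trivial on one factor. Applying Lemma 4.1(ii) to $\mathfrak{sp}_4\oplus\mathfrak{sp}_4$ reduces us to $p=q=2$. By Lemma 4.2 we may then assume that both factors are fundamental.

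On $SL_2^2$ the fundamental modules restrict as $A+B$ and $1+AB$, where $A,B$ are the natural modules. The three products $(A+B)^2$, $(A+B)(1+AB)$ and $(1+AB)^2$ contain $AB$, $A$ and $AB$ twice, respectively. ∎

## 8. The case $H=GL_n$ or $SL_n$

**Proposition 8.1.** *Theorem 2.2 holds for rows 9 and 12 of Table 1.*

*Proof.* In row 12, $X$ is the group of diagonal sign matrices, so exterior powers are MF. For any other nonzero $\lambda$, both $\lambda$ and $\lambda-2\theta$ are weights, where $\theta$ is the highest root. These two weights agree on $X$.

In row 9, $X=SL_2^{\lfloor n/2\rfloor}$, with an extra factor $GL_1$ if $H=GL_n$ and $n$ is odd. Symmetric powers and their duals are MF.

Conversely, apply Lemma 4.1(ii) to the subalgebra $\mathfrak{sl}_4$ containing the first two factors $\mathfrak{sl}_2$. The induced group is $Spin_4<Spin_6$. By Proposition 6.1, every $\mathfrak{sl}_4$-composition factor of $V$ is a symmetric power or its dual. One such factor has highest weight $(l_1,l_2,l_{n-1},l_n)$. Hence $\lambda$ is $a\lambda_1$ or $a\lambda_{n-1}$. ∎

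## 9. The exceptional cases with $X$ connected

**Proposition 9.1.** *Theorem 2.2 holds for the following pairs.*

| $(G,H)$ | $Y$ | $X$ |
|---|---|---|
| $(SO_7,G_2)$ | $G_2$ | $SL_3$ |
| $(SO_9,Spin_7)$ | $Spin_7$ | $SL_3$ |
| $(F_4,B_4)$ | $Spin_9$ | $Spin_7$ |
| $(E_6,F_4)$ | $F_4$ | $Spin_8$ |
| $(E_7,E_6T_1)$ | $E_6$ | $Spin_8$ |
| $(E_6,D_5T_1)$ | $Spin_{10}$ | $SO_2\times SL_4$ |
| $(E_6,D_5)$ | $Spin_{10}$ | $SL_4$ |

We first justify the last column. In the first four rows the tangent spaces are $\mathbb R^7$, $\mathbb R^7\oplus\mathbb R^8$, $\mathbb R^{16}$ and the traceless Albert algebra, and the stabilizers are classical.

In the other rows, $M$ fixes the root vectors of a maximal set of strongly orthogonal roots in $\mathfrak g/\mathfrak h$, and those of their negatives. For $E_7$ these vectors are the three diagonal idempotents of the Albert algebra. A norm similarity fixing them is an automorphism, and so lies in $Spin_8$.

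For $E_6$ the vectors have weights $\frac12(1,1,1,1,1)$ and $\frac12(1,-1,-1,-1,-1)$. The four root lines are stabilized by $SO_2\times GL_4$. The two weights must agree on $X$, and must be trivial on $X$ when $H=D_5$. This gives the last two rows.

**Lemma 9.2.** *For these pairs, the weights listed in Tables 1 and 2 are MF.*

*Proof.* In four cases we apply Lemma 3.2(ii), with $\dim V^1=1$.

- For $Y=G_2$ and $a\lambda_2$, let $\varphi$ be the coroot of the highest root. Then $L_X$ is a torus, and $N$ has two independent weights.
- For $Y=G_2$ and $a\lambda_1$, use the coroot of the highest short root. Then $L_X=GL_2$ and $N=\mathbb C^2\oplus\Lambda^2\mathbb C^2$.
- For $Y=F_4$ and $a\lambda_1$, use the coroot of the highest root. Then $L_X'=SL_2^3$, and $N$ is the sum of its three natural modules.
- For $Y=Spin_{10}$ and $a\lambda_1$, take $\varphi$ in $SO_2$. Then $N=\mathbb C^4\oplus(\mathbb C^4)^*$ lies in a single level. So $S^k(N)$ is the sum of the $SL_4$-modules $b\lambda_1+c\lambda_3$, with $k-b-c$ even and non-negative.

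In each case $S(N)$ is MF for $L_X$.

For $Y=Spin_7$, restriction through $Spin_6$ shows that $a\lambda_1$ is the sum of the $SL_3$-modules $b\lambda_1+c\lambda_2$ with $b+c\le a$.

For $Y=Spin_9$ we restrict to $Spin_8$ and apply triality. The composition factors correspond to pairs $(\nu,\kappa)$, where $\nu$ interlaces $\lambda$ and $\nu'_1\ge\kappa_1\ge\nu'_2\ge\kappa_2\ge\nu'_3\ge\kappa_3\ge|\nu'_4|$. Here
$$\nu'=\tfrac12(\nu_1+\nu_2+\nu_3+\nu_4,\ \nu_1+\nu_2-\nu_3-\nu_4,\ \nu_1-\nu_2+\nu_3-\nu_4,\ \nu_1-\nu_2-\nu_3+\nu_4).$$

- For $a\lambda_1+b\lambda_2$ we have $\nu=(x,y,0,0)$, so $\kappa_1=\frac{x+y}2$ and $\kappa_3=\frac{x-y}2$.
- For $a\lambda_3$ we have $\nu=(a,a,z,0)$, so $\kappa_3=\frac z2$.
- For $a\lambda_4$ we have $\nu=(\frac a2,\frac a2,\frac a2,w)$, so $\kappa_2=\frac a4-\frac w2$.

In each case $\kappa$ determines $\nu$. ∎

*Proof of Proposition 9.1.* By Lemma 4.2 it suffices to exclude the minimal unlisted weights. We denote small modules by their dimensions.

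*$Y=G_2$.* We have $7\otimes14=V(\lambda_1+\lambda_2)+27+7$. The adjoint module of $SL_3$ occurs three times on the left, once in 27, and not in 7. So $\lambda_1+\lambda_2$ is not MF.

*$Y=Spin_7$.* The module $\lambda_2=\Lambda^2(3+3^*+1)$ contains 3 twice, and $\lambda_3$ restricts as $3+3^*+1+1$.

*$Y=Spin_9$.* In each row below, the two weights $\nu$ give the same $\kappa$.

| $\lambda$ | $\nu$ | $\kappa$ |
|---|---|---|
| $\lambda_1+\lambda_3$ | $(2,1,1,0)$, $(1,1,0,0)$ | $(1,1,0)$ |
| $\lambda_2+\lambda_3$ | $(2,1,1,0)$, $(2,2,0,0)$ | $(2,1,0)$ |
| $\lambda_1+\lambda_4$ | $\frac12(3,1,1,1)$, $\frac12(1,1,1,-1)$ | $\frac12(1,1,1)$ |
| $\lambda_2+\lambda_4$ | $\frac12(3,1,1,1)$, $\frac12(3,3,1,-1)$ | $\frac12(3,1,1)$ |
| $\lambda_3+\lambda_4$ | $\frac12(3,3,3,1)$, $\frac12(3,3,1,-1)$ | $\frac12(3,1,1)$ |

*$Y=F_4$.* The module $\lambda_4=26$ contains the trivial $X$-module twice. For $\lambda_3$, take $\varphi$ to be the coroot of the highest root. The top level is the $Sp_6$-module $\lambda_2$, which is not MF for $SL_2^3$. So Lemma 3.2(i) excludes $\lambda_3$.

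Finally, $V(\lambda_2)=\Lambda^2(52)-52$, and $52$ restricts as $28+8+8'+8''$. As the exterior square of each 8 is 28, the module $V(\lambda_2)$ contains 28 at least twice.

*$Y=E_6$.* Let $D_5$ be the Levi subgroup obtained by deleting node 6; it contains $X$. By Lemma 4.1(ii) and Proposition 6.1, every $D_5$-composition factor of an MF module has highest weight a multiple of a half-spin weight. For $\lambda_1,\lambda_3,\lambda_4$ the top levels are $\Lambda^1,\Lambda^2,\Lambda^3$, and the adjoint module $\lambda_2$ contains $\Lambda^2$. The weights $\lambda_5,\lambda_6$ are dual to $\lambda_3,\lambda_1$. So only $\lambda=0$ is MF.

*$Y=Spin_{10}$.* Apply Lemma 4.1(ii) to $\mathfrak{so}_8$. Under triality, $SL_4$ becomes the standard $Spin_6$. By Proposition 6.1, the permitted highest weights are the multiples of the natural weight and of one half-spin weight. But $\lambda_2$ and $\lambda_3$ contain $\Lambda^2\mathbb C^8$ and $\Lambda^3\mathbb C^8$, while $\lambda_4$ and $\lambda_5$ contain both half-spin modules. When $X=SL_4$, the module $\lambda_1$ also fails, as it contains the trivial module twice. ∎

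## 10. The exceptional cases with $X$ disconnected

In this section $G$ is simply connected.

### 10.1. The case where $H$ has a factor $A_1$

**Proposition 10.1.** *Theorem 2.2 holds for $H=A_1A_1$, $A_1C_3$, $A_1A_5$, $A_1D_6$, $A_1E_7$ in $G=G_2,F_4,E_6,E_7,E_8$, respectively.*

*Proof.* For $G_2$, the group $M$ is the 2-torsion subgroup of a maximal torus. Its characters on $\mathfrak h$ are the restrictions of the positive roots, and these are nontrivial. So $M$ acts on each $\mathfrak{sl}_2$ as a Klein four-group. Thus $X$ is a diagonal $Q_8$, and Lemma 4.3 applies.

In the other cases, $H$ is the centralizer of $\theta^\vee(-1)$, where $\theta$ is the highest root. Write $Y=SL_2\times Y_1$. Choose a subgroup $D\cong Spin_8$ generated by long root subgroups, including those of $\pm\theta$. Then $H\cap D$ has type $A_1^4$, with roots $\theta,\beta_1,\beta_2,\beta_3$. The pair $(D,H\cap D)$ is that of Section 6 with $p=q=4$, so the involution inverts a maximal torus $A$ of $D$.

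We have $C_G(A)=AC$, where $C=C_G(D)^0\le H$. Hence $\mathrm{Lie}(A)$ is a Cartan subspace and $M=C(A\cap H)$. The diagonal matrices in $SO_4$ lift to the pairs $(x,\pm x)$ with $x\in Q_8$. It follows that, modulo $Z(Y)$,
$$X=C\cdot Z(SL_2^4)\cdot Q_8,$$
with $Q_8$ diagonal in $SL_2^4$.

Since $\frac12(\theta+\sum\beta_i)$ is a long root, $\frac12\sum\beta_i$ is an extreme weight of $Y_1$ on $\mathfrak g/\mathfrak h$. We choose positive roots so that it is dominant, and put $\deg\mu=\langle\mu,\sum\beta_i^\vee\rangle$. The degrees of the fundamental weights are
$$C_3:1,2,3;\qquad A_5:1,2,3,2,1;\qquad D_6:1,2,3,4,2,3;\qquad E_7:2,3,4,6,5,4,3.$$
The module $(m;\mu)$ has an $SL_2^4$-composition factor $\bigotimes S^{a_i}$ with $\sum a_i\ge m+\deg\mu$. By Lemmas 4.1(ii) and 4.3, an MF weight therefore satisfies
$$m+\deg\mu\le2.$$

It remains to examine these few weights. Those with $\mu=0$ are MF by Lemma 4.3. The adjoint module of $Y_1$ is not MF, since the three subalgebras $\mathfrak{sl}_2$ for the $\beta_i$ are isomorphic $X$-modules. This settles $Y_1=E_7$.

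Otherwise, the natural module of $Y_1$ is $W=\bigoplus_{i=1}^3U_i\otimes B_i$. Here $U_i$ is the natural module for the $i$th $SL_2$, and $B_i$ is a $C$-module, as follows.

- For $C_3$, the group $C$ is trivial.
- For $A_5$, the $B_i$ are characters of a 2-dimensional torus, subject only to $B_1B_2B_3=1$.
- For $D_6$, the $B_i$ are the natural modules of $C=SL_2^3$.

The group $Z(SL_2^3)$ distinguishes the three $U_i$, and also the three $U_j\otimes U_k$. By Lemma 4.3, $W$ and $S^1\otimes W$ are MF.

The modules $\lambda_2$ of $C_3$ and $2\lambda_1$ of $D_6$ each contain the trivial $X$-module twice. The remaining modules are, up to duals,
$$\begin{aligned}A_5,\ \lambda_2&:\ \textstyle\sum_iB_i^2+\sum_{j<k}U_jU_kB_jB_k,\\ A_5,\ 2\lambda_1&:\ \textstyle\sum_iS^2(U_i)B_i^2+\sum_{j<k}U_jU_kB_jB_k,\\ D_6,\ \lambda_5&:\ B_1B_2B_3+U_1U_2B_3+U_1U_3B_2+U_2U_3B_1.\end{aligned}$$
In each case the displayed summands are distinguished by $C\cdot Z(SL_2^3)$, and each of them is MF by Lemma 4.3. ∎

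### 10.2. The case $H=C_4$, $A_7$ or $D_8$

**Proposition 10.2.** *Theorem 2.2 holds for $(E_6,C_4)$, $(E_7,A_7)$ and $(E_8,D_8)$.*

*Proof.* Here $M$ is the 2-torsion subgroup of a maximal torus of $G$. Let $W$ be the natural $Y$-module, of dimension $e=8,8,16$ respectively. Then $|X/Z(Y)|=e^2$. The kernel of $Y\to H$ is generated by an involution $z$, which acts on $W$ as $-1$, and $X'\le\langle z\rangle$.

The module $W$ is irreducible for $X$; it is the pseudospherical $K$-type of [ABPTV] (see also [OS]). Hence the commutator pairing on $X/Z(Y)$ is nondegenerate. Consequently, an irreducible $Y$-module on which $z$ acts as $-1$ is a multiple of a single $X$-module of dimension $e$.

Both $W\otimes W$ and $W\otimes W^*$ are sums of linear characters of $X$. By Schur's lemma these characters are distinct. So all the listed weights are MF.

Conversely, an MF module is a sum of distinct projective representations of $X/Z(Y)$ with a common cocycle. Its dimension is therefore at most $e^2$. By Weyl's formula, the unlisted nontrivial modules satisfying this bound have dimensions 42 and 48 for $C_4$, 56 for $A_7$, and 128 for $D_8$.

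The module 42 and one of the half-spin modules are $\mathfrak g/\mathfrak h$. These contain a Cartan subspace of $X$-fixed vectors, so they are not MF. On the others $z$ acts as $-1$ and the dimension exceeds $e$, so they are not MF either. ∎

## 11. Proof of Theorem 1

**Lemma 11.1.** *For the remaining pairs with $G$ simple, only $\lambda=0$ is MF.*

*Proof.* Omitting low-rank cases isomorphic to pairs already treated, these are as follows. We find $X$ by stabilizing generic vectors in the displayed summands in turn.

| $(G,H)$ | tangent space | $X$ is contained in |
|---|---|---|
| $(SL_{2n+1},Sp_{2n}T_1)$, $n\ge2$ | $\Lambda^2_0\oplus\mathbb C^{2n}$ | the centre of $GL_n<Sp_{2n}$ |
| $(SO_{2n+1},GL_n)$ | $\Lambda^2\mathbb C^n\oplus\mathbb C^n$ | the trivial group |
| $(Sp_{2n},Sp_{2n-2}T_1)$ | $\mathbb C\oplus\mathbb H^{n-1}$ | $Sp_{2n-4}$ |
| $(SO_8,G_2)$ | $\mathbb R^7\oplus\mathbb R^7$ | a long root $SL_2$ |
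| $(SO_{10},Spin_7T_1)$ | $(\mathbb R^8\otimes\mathbb R^2)\oplus\mathbb R^7$ | a long root $SL_2$ |

Here $\Lambda_0^2$ is the traceless part of $\Lambda^2$. In the last row, the first summand forces the $T_1$-component to be $\pm1$, and leaves $SL_3$ modulo the centre. For $(SL_{2n+1},Sp_{2n})$, the group $X$ is contained in that of the first row. In every case $X$ centralizes a subalgebra $\mathfrak{sl}_2$, so Lemma 4.1(iii) applies. ∎

By [Br, Mi], the indecomposable spherical pairs with $G$ not simple are the following. In each, the factors of $H$ common to several factors of $G$ are embedded diagonally.

(a) $(H\times H,H)$;

(b) $(Sp_{2m}\times Sp_{2n},\ Sp_{2m-2}\times Sp_2\times Sp_{2n-2})$;

(c) $(SL_{n+1}\times SL_n,GL_n)$ and $(SO_{n+1}\times SO_n,SO_n)$;

(d) $(Sp_{2n}\times Sp_4,\ Sp_{2n-4}\times Sp_4)$, $n\ge3$;

(e) $(SL_n\times Sp_{2m},\ SL_{n-2}\times SL_2\times Sp_{2m-2}\times T_1)$, $n\ge3$, where $T_1$ may be omitted if $n\ge5$;

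(f) $(Sp_{2l}\times Sp_{2m}\times Sp_{2n},\ Sp_{2l-2}\times Sp_{2m-2}\times Sp_{2n-2}\times Sp_2)$;

(g) $(Sp_{2m}\times Sp_4\times Sp_{2n},\ Sp_{2m-2}\times Sp_2\times Sp_2\times Sp_{2n-2})$.

**Lemma 11.2.** *Theorem 2.2 holds for these pairs.*

*Proof.* In (a), $X$ is a maximal torus, and the result is [Ho, Theorem 4.6.3].

In (b), the tangent space is $\mathfrak{su}_2\oplus\mathbb H^{m-1}\oplus\mathbb H^{n-1}$. Thus $X=Sp_{2m-4}\times T_1\times Sp_{2n-4}$, where $T_1$ is the diagonal torus of one $SL_2$ from each factor of $Y$. As in Section 5, an MF weight is nontrivial on at most one factor. By Lemma 4.4 and the remark after it, such a weight is MF exactly when it has at most one nonzero label.

In (c), the tangent space is the sum of the adjoint and natural modules, so $X$ is central.

In (d)–(g), let $D$ be the diagonally embedded part of $H$. The tangent space contains $\mathrm{Lie}(D)$, so $M$ projects into a maximal torus of $D$. A second generic element, fixed by this projection, forces it into $Z(D)$:

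- in (d) and (e), the Hermitian matrix $x^*x$, where $x$ is generic in $\mathrm{Hom}(\mathbb H^2,\mathbb H^{n-2})$ or $\mathrm{Hom}(\mathbb C^2,\mathbb C^{n-2})$;
- in (f), a vector in a second copy of $\mathfrak{su}_2$;
- in (g), a vector in the summand $\mathbb H$ coming from $Sp_4$.

For each other simple factor of $H$, the tangent space contains linear maps from a natural module of $D$ to the natural module of that factor. The group $M$ acts by scalars on the image of a generic such map. Hence it centralizes an $\mathfrak{sl}_2$ in that factor.

In (c)–(g), Lemma 4.1(iii) now gives $\lambda=0$. ∎

Theorem 2.2 follows from Propositions 5.1, 6.1, 7.1, 8.1, 9.1, 10.1 and 10.2, together with Lemmas 11.1 and 11.2. Combining it with Proposition 3.1 proves Theorem 1.

For Corollary 2, Deitmar's theorem [De] states that the invariant differential operators commute if and only if $\tau$ is MF for the centralizer in $K$ of a Cartan subspace. This centralizer acts on $[\mathfrak k,\mathfrak k]$ as the compact form of $X$. So the corollary also follows from Theorem 2.2. ∎

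## References

[ABPTV] J. Adams, D. Barbasch, A. Paul, P. Trapa and D. Vogan, Unitary Shimura correspondences for split real groups, *J. Amer. Math. Soc.* 20 (2007).

[Br] M. Brion, Classification des espaces homogènes sphériques, *Compositio Math.* 63 (1987).

[BLV] M. Brion, D. Luna and Th. Vust, Espaces homogènes sphériques, *Invent. Math.* 84 (1986).

[Ca] R. Camporesi, The spherical transform for homogeneous vector bundles over Riemannian symmetric spaces, *J. Lie Theory* 7 (1997).

[De] A. Deitmar, Invariant operators on higher $K$-types, *J. reine angew. Math.* 412 (1990).

[GW] R. Goodman and N. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[HNOO] X. He, K. Nishiyama, H. Ochiai and Y. Oshima, On orbits in double flag varieties for symmetric pairs, *Transform. Groups* 18 (2013).

[HvP] G. Heckman and M. van Pruijssen, Matrix valued orthogonal polynomials for Gelfand pairs of rank one, *Tohoku Math. J.* 68 (2016).

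[Ho] R. Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, *Israel Math. Conf. Proc.* 8 (1995).

[Kn] F. Knop, Weylgruppe und Momentabbildung, *Invent. Math.* 99 (1990).

[K1] M. Krämer, Multiplicity free subgroups of compact connected Lie groups, *Arch. Math.* 27 (1976).

[K2] M. Krämer, Sphärische Untergruppen in kompakten zusammenhängenden Liegruppen, *Compositio Math.* 38 (1979).

[LST1] M. W. Liebeck, G. M. Seitz and D. M. Testerman, Multiplicity-free representations of algebraic groups, arXiv:2101.04476.

[LST2] M. W. Liebeck, G. M. Seitz and D. M. Testerman, Multiplicity-free representations of algebraic groups II, *J. Algebra* (2022), arXiv:2307.13328.

[Mi] I. V. Mikityuk, On the integrability of invariant Hamiltonian systems with homogeneous configuration spaces, *Math. USSR Sb.* 57 (1987).

[OS] H. Oda and N. Shimeno, Spherical functions for small $K$-types, *Springer Proc. Math. Stat.* 290 (2019).

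[PvP] G. Pezzini and M. van Pruijssen, On the extended weight monoid of a spherical homogeneous space and its applications to spherical functions, *Represent. Theory* 27 (2023).

[vP] M. van Pruijssen, Multiplicity free induced representations and orthogonal polynomials, *Int. Math. Res. Not.* (2018).

[RS] F. Ricci and A. Samanta, Spherical analysis on homogeneous vector bundles, *Adv. Math.* 338 (2018).

[Sa] F. Sato, On the stability of branching coefficients of rational representations of reductive groups, *Comment. Math. Univ. St. Pauli* 42 (1993).

[St] J. R. Stembridge, Multiplicity-free products and restrictions of Weyl characters, *Represent. Theory* 7 (2003).

[Ti] D. A. Timashev, *Homogeneous Spaces and Equivariant Embeddings*, Springer, 2011.

[WY] N. Wallach and O. Yacobi, A multiplicity formula for tensor products of $SL_2$ modules and an explicit $Sp_{2n}$ to $Sp_{2n-2}\times Sp_2$ branching formula, *Contemp. Math.* 490 (2009).
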